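\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{KT}{The Kan--Thurston Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}

\begin{document}

\title{A Kan--Thurston theorem for profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We ask which spaces have the cohomology of a profinite group. Every connected profinite space of finite cohomological dimension receives an acyclic map from the classifying space of a profinite group. After profinite completion, so does every finite complex of finite groups; in particular, every saturated fusion system has the cohomology of a profinite group. The Borel construction of a compact Lie group acting on a compact manifold has this property exactly when all isotropy groups are finite.

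\smallskip
\noindent\emph{Keywords: profinite group, acyclic map, good group, complex of groups}
\end{abstract}

\section*{Introduction}

A map of connected spaces is \emph{acyclic} when its homotopy fibre has the homology of a point. Such a map induces an isomorphism in cohomology for every local system on its target. The following classical result therefore says that the cohomology of discrete groups is as general as the cohomology of spaces.

\begin{KT}\cite{KT}
For every connected space $X$ there are a discrete group $\Gamma$ and an acyclic map $B\Gamma\to X$.\hfill$\square$
\end{KT}

When $X$ is a finite complex, $B\Gamma$ can be taken finite \cite{BDH,Maunder}, and even non-positively curved \cite{Leary}.

The subject of this paper is the same question for profinite groups and continuous cohomology. Say that a profinite group $G$ \emph{realizes} a connected profinite space $X$ if there is an acyclic map $BG\to X$. An ordinary space is realized by $G$ if its profinite completion is. One then has isomorphisms
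\[
H^*(X;M)\cong H^*(G;M)
\]
for all finite local systems $M$, compatible with products and cohomology operations.

Completing the group in the Kan--Thurston Theorem does not answer the question. The known constructions give no control over the cohomology of $\widehat\Gamma$, and many acyclic groups have no non-trivial finite quotient. We know of no answer in the literature, even for finite complexes. The closest results seem to be Bridson's finitely presented, residually finite acyclic groups \cite{Bridson}, and Achinger's theorem that connected affine $\F_p$-schemes are \'etale $K(\pi,1)$'s \cite{Achinger}.

We prove that every connected profinite space of finite cohomological dimension is realized (Theorem~\ref{thm:cd}). This covers finite complexes and the \'etale homotopy types of varieties over separably closed or finite fields. In infinite dimension, finite groups and circles behave differently. Every finite complex of finite groups is realized (Theorem~\ref{thm:orbi}), while $\mathbb{CP}^\infty$ is not. For actions of compact Lie groups on compact manifolds we obtain an exact criterion (Theorem~\ref{thm:Lie}). We do not give a criterion valid for all profinite spaces.

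\section{Acyclic maps of profinite spaces}\label{sec:profinite}

This section fixes the language and expresses acyclicity in terms of cohomology.

A space is \emph{$\pi$-finite} if it has finitely many components and its homotopy groups are finite and almost all trivial. A \emph{profinite space} is a pro-object $X=(X_i)$ in the $\infty$-category of $\pi$-finite spaces; see \cite[Appendix~E]{Lurie}. All limits and fibres are taken in the homotopical sense. The cohomology of $X$ with finite local coefficients is the colimit of that of the $X_i$. For $k\geq1$, the groups $\pi_kX=\lim\pi_kX_i$ and $H_kX=\lim H_k(X_i;\Z)$ are profinite, and they commute with cofiltered limits in $X$. A connected profinite space with trivial higher homotopy groups is $B\pi_1X$.

Maps and pullback squares can be represented levelwise. Filtered colimits of abelian groups and cofiltered limits of finite groups are exact, so the Serre spectral sequences carry over to profinite spaces.

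An ordinary connected space has a profinite completion, with the same cohomology for all finite local systems. Following Serre \cite{Serre}, a discrete group $\Gamma$ is \emph{good} if $H^*(\widehat\Gamma;M)\to H^*(\Gamma;M)$ is an isomorphism for every finite module $M$. In that case the completion of $B\Gamma$ is $B\widehat\Gamma$.

\begin{definition}
Let $X$ be a connected profinite space. A map $Y\to X$ is \emph{$n$-acyclic} if its fibre $\Phi$ is connected and $H_k\Phi=0$ for $1\leq k\leq n$. It is \emph{acyclic} if this holds for all $n$.
\end{definition}

The class of $n$-acyclic maps is stable under pullback and under cofiltered limits over $X$.

\begin{lemma}\label{lem:criterion}
A map $f\colon Y\to X$ is $n$-acyclic if and only if, for every finite local system $M$ on $X$, the map $H^k(X;M)\to H^k(Y;M)$ is bijective for $k\leq n$ and injective for $k=n+1$.
\end{lemma}
\begin{proof}
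Necessity follows from the Serre spectral sequence. For the converse, apply the hypothesis to the modules $\F_p[\pi_1X/U]$, with $U$ open, and pass to the colimit. This gives the same hypothesis, with coefficients in $\F_p$, for the pullback $\widetilde Y\to\widetilde X$ of $f$ to the universal cover. Its fibre is still $\Phi$, and $\Phi$ is non-empty.

Suppose that $k\leq n$ is minimal with $\widetilde H^k(\Phi;\F_p)\neq0$. The spectral sequence gives an exact sequence of mod $p$ cohomology groups
\[
H^k\widetilde X\to H^k\widetilde Y\to\widetilde H^k\Phi\to H^{k+1}\widetilde X\to H^{k+1}\widetilde Y,
\]
which contradicts the hypothesis. So these groups vanish for all $p$ and all $k\leq n$. A non-zero profinite abelian group maps onto some $\Z/p$, and it follows inductively that $H_k\Phi=0$ for $1\leq k\leq n$.
\end{proof}

In particular, $n$-acyclic maps compose. Moreover, \emph{if $\Gamma$ is good and $B\Gamma\to X$ is an acyclic map of ordinary spaces, then $\widehat\Gamma$ realizes $X$.}

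\section{Doubles embed in good acyclic groups}\label{sec:doubles}

Proofs of the Kan--Thurston Theorem replace a cell by an acyclic group which contains the group of its boundary. Here we produce such groups without losing goodness.

Write $\Gc$ for the class of good, residually finite groups with a finite classifying space. It contains the finitely generated free groups and is closed under finite products. A group with a good subgroup of finite index is good. For these facts see \cite[Section~3]{GJZ}.

A subgroup $\Delta\leq\Gamma$ is \emph{closed} if it is closed in the profinite topology. It is \emph{topologically embedded} if $\widehat\Delta\to\widehat\Gamma$ is injective; equivalently, every subgroup of finite index in $\Delta$ contains $\Delta\cap N$ for some normal subgroup $N$ of finite index in $\Gamma$. A retract of a residually finite group has both properties. By M.~Hall's theorem, so does a finitely generated subgroup of a finitely generated virtually free group.

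Consider finitely generated groups $B,E_1,\dots,E_m$, and for each $j$ a common subgroup $C_j$ of $B$ and $E_j$. Let $\Gamma$ be obtained by amalgamating each $E_j$ with $B$ along $C_j$. A \emph{reduction} is a family of normal subgroups of finite index $B'\leq B$ and $E_j'\leq E_j$ such that
\[
B'\cap C_j=E_j'\cap C_j\qquad\text{for all }j.
\]
It determines a quotient $\bar\Gamma$ which is an amalgam of finite groups, hence virtually free. Images in $\bar\Gamma$ are denoted by bars. We say that $\Gamma$ has \emph{enough reductions} if every family of finite index subgroups of $B,E_1,\dots,E_m$ contains a reduction.

Part (2) of the next lemma is a form of a known criterion; compare \cite[Section~3]{GJZ} and \cite{Lorensen}.

\begin{lemma}\label{lem:amalgam}
Suppose that $\Gamma$ has enough reductions.
\begin{enumerate}
\item Let $B_0\leq B$ be finitely generated and topologically embedded, and suppose that it contains $C_j$ for all $j$ in a set $J$. Then the subgroup $\Gamma_0$ generated by $B_0$ and the $E_j$ with $j\in J$ is their amalgam, and it is topologically embedded in $\Gamma$.
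\item If $B$, the $E_j$ and the $C_j$ lie in $\Gc$, and each $C_j$ is closed and topologically embedded in both $B$ and $E_j$, then $\Gamma\in\Gc$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the normal form theorem, $\Gamma_0$ is the stated amalgam, and $\bar\Gamma_0$ is the amalgam of $\bar B_0$ and the $\bar E_j$ with $j\in J$. Since $B_0$ is topologically embedded, any homomorphism from $\Gamma_0$ to a finite group factors through $\bar\Gamma_0$ for a sufficiently small reduction. The claim follows because $\bar\Gamma_0$ is topologically embedded in the virtually free group $\bar\Gamma$.

(2) A finite classifying space is obtained by gluing. Since the $C_j$ are closed, a reduced word stays reduced in $\bar\Gamma$ for a sufficiently small reduction. Thus $\Gamma$ is residually finite.

We prove goodness by induction on $m$. Write $\Gamma=\Gamma_0*_{C_m}E_m$, where $\Gamma_0$ is the amalgam of $B,E_1,\dots,E_{m-1}$. By (1), $\Gamma_0$ is topologically embedded. So is $E_m$, because $E_m/E_m'$ embeds in the residually finite group $\bar\Gamma$. Hence $\widehat\Gamma$ is a proper profinite amalgam of $\widehat\Gamma_0$ and $\widehat E_m$ along $\widehat C_m$. Such an amalgam has a Mayer--Vietoris sequence \cite[Section~9.2]{RZ}. Compare it with that of $\Gamma$ and use the Five Lemma.
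\end{proof}

The first acyclic group comes from small cancellation theory.

\begin{lemma}\label{lem:F}
There are an acyclic group $F\in\Gc$ and an element $t\in F$ of infinite order such that $\langle t\rangle$ is closed and topologically embedded.
\end{lemma}
\begin{proof}
Choose a $C'(1/6)$ presentation $F=\langle a,b\mid r_1,r_2\rangle$ whose matrix of exponent sums is the identity. For instance, take relators of the form $a^{m_1}b^{n_1}\cdots a^{m_{16}}b^{n_{16}}$ with these sums, in which all $64$ exponents have distinct absolute values between $1000$ and $2000$. A piece then meets at most two syllables, so it has length at most $4000$, while each relator has length at least $32000$.

The presentation complex is aspherical and acyclic, and $F$ is non-trivial, torsion-free and hyperbolic. By Wise \cite{Wise} and Agol \cite{Agol}, finitely presented $C'(1/6)$ groups are virtually compact special. Virtually compact special groups are residually finite \cite{HW} and good \cite{MZ}, and in the hyperbolic case their quasiconvex subgroups are closed \cite{HW}. For any $t\neq1$, all the subgroups $\langle t^k\rangle$ are therefore closed. This gives both properties of $\langle t\rangle$.
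\end{proof}

The embedding of a double used below is familiar from the finite versions of the Kan--Thurston Theorem \cite{BDH,Maunder,Leary}. What we need is its behaviour in the profinite topology.

\begin{proposition}\label{prop:double}
Let $D\leq A$ be groups in $\Gc$, with $A$ acyclic and $D$ closed and topologically embedded. Then $C=A*_DA$ is a closed, topologically embedded subgroup of an acyclic group $E\in\Gc$.
\end{proposition}
\begin{proof}
Put $E=A*_D(D\times F)$. Since $D\to D\times F$ is a homology isomorphism, so is $A\to E$, and $E$ is acyclic. The pairs $(A',(A'\cap D)\times F')$, with $A'$ and $F'$ normal of finite index, provide enough reductions. Hence $E\in\Gc$ by Lemma~\ref{lem:amalgam}.

The kernel of the projection $E\to F$ is the amalgam over $D$ of the groups $fAf^{-1}$, for $f\in F$. Identify $C$ with the subgroup generated by $A$ and $tAt^{-1}$. The same description holds in every reduction. When $t\notin F'$, it shows that the image of $C$ is $\bar C=\bar A*_{\bar D}\bar A$. Every homomorphism from $C$ to a finite group factors through such a $\bar C$, and $\bar C$ is topologically embedded in $\bar E$. So $C$ is topologically embedded in $E$.

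An element outside $C$ either has non-trivial image in $F$, or is a reduced word with a letter in $fAf^{-1}\setminus D$ for some $f\neq1,t$. Since $D$ is closed and $F$ is residually finite, either property persists in a sufficiently small reduction. As $\bar C$ is closed in $\bar E$, the subgroup $C$ is closed.
\end{proof}

\section{Finite complexes are realized by good groups}\label{sec:finite}

We now build an aspherical model of a finite complex, functorially, so that group actions are carried along. The induction by reflections follows Gromov's hyperbolization, as described in \cite{DJ}. An equivariant Kan--Thurston construction for discrete groups appears in \cite{Leary}.

Let $\Kc_n$ be the category of finite simplicial complexes $K$ equipped with a simplicial map $K\to\Delta^n$ which is injective on each simplex. Morphisms are simplicial maps over $\Delta^n$. The barycentric subdivision of a finite complex of dimension at most $n$ lies in $\Kc_n$: send the barycentre of a simplex to its dimension.

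\begin{proposition}\label{prop:T}
For every $n$ there are a functor $T_n$ from $\Kc_n$ to finite CW complexes and a natural map $T_nK\to K$ with the following properties.
\begin{enumerate}
\item $T_n$ preserves subcomplexes, their unions and their intersections.
\item $T_nK\to K$ is a homology isomorphism for all local systems on $K$.
\item If $K$ is connected, then $T_nK$ is aspherical and $\pi_1T_nK\in\Gc$.
\item If $K_0\subset K$ are both connected, then $\pi_1T_nK_0\to\pi_1T_nK$ is injective, with topologically embedded image.
\end{enumerate}
\end{proposition}
\begin{proof}
For $n\leq1$ take $T_nK=K$. Let $n\geq2$. For $K\in\Kc_n$, write $K'\in\Kc_{n-1}$ for the barycentric subdivision of its $(n-1)$-skeleton; this is functorial in $K$. Put
\[
\partial\Theta=T_{n-1}((\Delta^n)'),\qquad C=\pi_1\partial\Theta.
\]
We claim that $C$ is a closed, topologically embedded subgroup of an acyclic group $E\in\Gc$.

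For $n=2$ we have $C=\Z$, and Lemma~\ref{lem:F} applies. For $n\geq3$, a transposition of two vertices of $\Delta^n$ acts on the sphere $(\Delta^n)'$ as an automorphism in $\Kc_{n-1}$. It fixes a connected equator pointwise and exchanges two hemispheres, and all three are subcomplexes. By induction $C=A*_DA$, where $A$ and $D$ lie in $\Gc$, $A$ is acyclic, and $D$ is topologically embedded in $A$. Moreover, $D$ is the equalizer of the two inclusions of $A$ in the residually finite group $C$, so it is closed. Proposition~\ref{prop:double} proves the claim.

Let $\Theta$ be the mapping cylinder of a cellular map from $\partial\Theta$ to a finite model of $BE$ which induces this embedding. Extend $\partial\Theta\to\partial\Delta^n$ to a map $\Theta\to\Delta^n$. Every $n$-simplex $\sigma$ of $K$ is canonically isomorphic to $\Delta^n$. Define $T_nK$ by attaching to $T_{n-1}K'$ one copy of $\Theta$ for each such $\sigma$, along $T_{n-1}\sigma'=\partial\Theta$. This is functorial and satisfies (1). The map $(\Theta,\partial\Theta)\to(\Delta^n,\partial\Delta^n)$ is a homology isomorphism, so (2) follows from the Five Lemma.

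If $K$ is connected, so is $K'$. Then $T_nK$ is glued from aspherical complexes along aspherical, $\pi_1$-injective subcomplexes, and is therefore aspherical. Its group is the amalgam of $B=\pi_1T_{n-1}K'$ with copies of $E$, along embeddings $i_\sigma\colon C\to B$.

The map $K\to\Delta^n$ induces a homomorphism $\rho\colon B\to C$ for which every $\rho i_\sigma$ is an inner automorphism. In particular each $i_\sigma(C)$ is a retract of $B$. Let $B_1$ be normal of finite index in $B$. Since $C$ is topologically embedded in $E$, there are arbitrarily small normal subgroups $E'$ of finite index in $E$ with
\[
E'\cap C\subset i_\sigma^{-1}(B_1)\qquad\text{for all }\sigma.
\]
The subgroup $B'=B_1\cap\rho^{-1}(E'\cap C)$ then satisfies $i_\sigma^{-1}(B')=E'\cap C$ for all $\sigma$. So the amalgam has enough reductions. Now (3) follows from Lemma~\ref{lem:amalgam}(2), and (4) follows from Lemma~\ref{lem:amalgam}(1) with $B_0=\pi_1T_{n-1}K_0'$.
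\end{proof}

Write $Y_{hH}=EH\times_HY$ for the Borel construction.

\begin{corollary}\label{cor:finite}
Let a finite group $H$ act simplicially on a finite complex $Y$, with $Y_{hH}$ connected. Then there is an acyclic map $B\Gamma\to Y_{hH}$, where $\Gamma$ has a subgroup of finite index in $\Gc$. In particular, $\Gamma$ is good.
\end{corollary}
\begin{proof}
After barycentric subdivision, $H$ acts on $Y$ by automorphisms in some $\Kc_n$. The map $(T_nY)_{hH}\to Y_{hH}$ has the same homotopy fibres as $T_nY\to Y$, so it is acyclic. Up to homotopy, its source is finitely covered by a component of $T_nY$.
\end{proof}

\section{Finite cohomological dimension suffices}\label{sec:cd}

A profinite space of finite cohomological dimension need not be the completion of a finite complex. We reach such spaces by a limit argument, in which Corollary~\ref{cor:finite} supplies the approximations.

Throughout this section, $X$ is a connected profinite space and $d\geq2$ is an integer such that $H^k(X;M)=0$ for all $k>d$ and all finite local systems $M$. The first lemma is a fibrewise version of Dror's acyclic tower \cite{Dror}.

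\begin{lemma}\label{lem:Dror}
If $Y\to X$ is $d$-acyclic, then there is a map $Y'\to Y$ such that $Y'\to X$ is acyclic.
\end{lemma}
\begin{proof}
Suppose that $Y\to X$ is $(k-1)$-acyclic, where $k>d$, and that its fibre $\Phi$ has $H_k\Phi\neq0$. Choose a surjection $q\colon H_k\Phi\to M$ onto a non-zero finite $\pi_1X$-module. It is an element of $H^0(X;H^k(\Phi;M))$. The only differential it could support in the Serre spectral sequence has target $H^{k+1}(X;M)=0$. Hence $q$ is the restriction of a class $u\in H^k(Y;M)$.

Let $Y_1\to Y$ be the fibration with fibre $K(M,k-1)$ and twisted Postnikov invariant $u$. It is pulled back from a $\pi$-finite stage on which $u$ is defined. The fibre $\Phi_1$ of $Y_1\to X$ is the fibre of the map $\Phi\to K(M,k)$ given by $q$. Since $k\geq3$, both $H_kK(M,k-1)$ and $H_1(\Phi;M)$ vanish. The spectral sequence of $\Phi_1\to\Phi$ then gives an exact sequence
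\[
0\to H_k\Phi_1\to H_k\Phi\xrightarrow{\ q\ }M\to H_{k-1}\Phi_1\to0,
\]
and it shows that the lower homology is unchanged. So $Y_1\to X$ is again $(k-1)$-acyclic, and $H_k\Phi_1=\ker q$.

Repeat this step transfinitely, taking limits at limit ordinals. The groups $H_k\Phi_\alpha$ form a strictly decreasing chain of closed subgroups of $H_k\Phi$, so the process stops at a $k$-acyclic map. Do this for $k=d+1,d+2,\dots$ in turn, and let $Y'$ be the limit.
\end{proof}

\begin{lemma}\label{lem:step}
Let $Y\to X$ be acyclic, and let $Y\to Z$ be a map to a connected $\pi$-finite space. Then there is a map $Y'\to Y$ such that $Y'\to X$ is acyclic and $Y'\to Z$ is zero on $\pi_j$ for all $j\geq2$.
\end{lemma}
\begin{proof}
The space $Z$ has a CW model with finite skeleta. Apply Corollary~\ref{cor:finite}, with $H=1$, to a finite simplicial complex equivalent to its $(d+1)$-skeleton. We obtain a good group $\Gamma$ and a map $B\widehat\Gamma\to Z$, which is $d$-acyclic by Lemma~\ref{lem:criterion}. Hence the composite
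\[
Y\times_ZB\widehat\Gamma\to Y\to X
\]
is $d$-acyclic. Apply Lemma~\ref{lem:Dror} to it. The resulting map $Y'\to Z$ factors through $B\widehat\Gamma$.
\end{proof}

\begin{theorem}\label{thm:cd}
Every connected profinite space of finite cohomological dimension is realized by a profinite group.
\end{theorem}
\begin{proof}
Let $Y\to X$ be acyclic, and represent $Y$ by a system $(Z_i)$ of connected $\pi$-finite spaces. Well-order the indices. Apply Lemma~\ref{lem:step} to the maps to the $Z_i$ one after another, taking limits at limit ordinals. This produces a map $Y^\sharp\to Y$ which is zero on $\pi_j$ for all $j\geq2$, and such that $Y^\sharp\to X$ is acyclic. The limit of the tower
\[
\cdots\to X^{\sharp\sharp}\to X^\sharp\to X
\]
is acyclic over $X$ and has no higher homotopy groups. It is therefore the classifying space of a profinite group.
\end{proof}

The profinite \'etale homotopy type of a variety computes its \'etale cohomology with finite locally constant coefficients \cite{AM}. Over a separably closed or finite field, this cohomology vanishes above a fixed degree. Thus:

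\begin{corollary}
For every connected variety $V$ over a separably closed or finite field, there is a surjection of profinite groups $G\to\pi_1^{\mathrm{et}}V$ such that $H^*(G;M)\cong H^*_{\mathrm{et}}(V;M)$ for all finite $\pi_1^{\mathrm{et}}V$-modules $M$.\hfill$\square$
\end{corollary}

\section{Complexes of finite groups}\label{sec:orbi}

We turn to spaces whose cohomological dimension may be infinite. A complex of finite groups need not come from a group action \cite{Haefliger}. We show that it does come from an action of a finite group after modification by an acyclic map.

\begin{definition}
A \emph{finite complex of finite groups} is a connected space which is equivalent to the homotopy colimit of a diagram $(X_i)$ over a finite poset, where each $X_i$ is a $K(G_i,1)$ with $G_i$ finite and all the maps $X_i\to X_j$, for $i\leq j$, are $\pi_1$-injective.
\end{definition}

We shall extend a finite covering over one cell at a time, and remove the obstruction by taking many copies of it. Pardon \cite{Pardon} removes obstructions in a related way to construct vector bundles on orbispaces. The passage to a finite acyclic complex in the next proof is in the manner of Hausmann and Vogel \cite{HV}.

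For a finite group $Q$, let $W_m=Q\wr S_m$ be the automorphism group of the free $Q$-set with $m$ orbits. Taking $k$ copies of this set defines $\delta_k\colon W_m\to W_{km}$.

\begin{lemma}\label{lem:wreath}
Let $f\colon K\to BW_m$ be a map from a finite complex, where $m\geq1$. For some $k\geq1$, the map $B\delta_k\circ f$ extends over a finite acyclic complex containing $K$.
\end{lemma}
\begin{proof}
Let $W$ be the colimit of $W_m\to W_{2m}\to W_{6m}\to\cdots$ along $\delta_2,\delta_3,\dots$. We first show that $W$ is acyclic. It is locally finite, so it suffices to consider mod $p$ homology.

Disjoint union makes $R=\bigoplus_lH_*(W_l;\F_p)$ a graded commutative ring, and each $H_*(W_l;\F_p)$ is a cocommutative coalgebra. So the degree-preserving linear maps $H_*(W_l;\F_p)\to R$ form a commutative $\F_p$-algebra under convolution. If $\iota$ denotes the inclusion, then $\delta_k$ induces the convolution power $\iota^k$. Write $\iota=\epsilon+\nu$, where $\epsilon$ is supported in degree zero and $\nu$ in positive degrees. For a power $q$ of $p$ we have
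\[
\iota^q=\epsilon^q+\nu^q,
\]
and $\nu^q$ vanishes in degrees below $q$. Hence $\delta_q$ is zero on $H_j(-;\F_p)$ for $0<j<q$. Up to conjugation $\delta_{ab}=\delta_a\delta_b$, so $W$ is acyclic.

In particular, $W$ is the union of the commutator subgroups of its stages. These are perfect, because $[W_l,W_l]$ is perfect for $l\geq5$. The telescope of the plus constructions of their classifying spaces is simply connected and acyclic, hence contractible. Enlarge $K$ so that it is connected. By compactness, for some $k$ the map $B\delta_k\circ f$ lifts to $BP$, where $P=[W_{km},W_{km}]$, and is null-homotopic in $BP^+$. It therefore lifts to the fibre $\Psi$ of $BP\to BP^+$.

The space $\Psi$ is acyclic and its homotopy groups are finite, so it has a CW model with finite skeleta. Choose $n\geq2$ such that $K$ maps into the skeleton $\Psi^{(n)}$. The reduced homology of this skeleton is concentrated in degree $n$, where it is free abelian. By the relative Hurewicz theorem, the map
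\[
\pi_{n+1}(\Psi,\Psi^{(n)})\to H_{n+1}(\Psi,\Psi^{(n)})\cong H_n\Psi^{(n)}
\]
is surjective. Attach $(n+1)$-cells to $\Psi^{(n)}$ along lifts of a basis. The result is a finite acyclic complex over $\Psi$ through which $K$ maps. A mapping cylinder completes the proof.
\end{proof}

\begin{proposition}\label{prop:quotient}
For every finite complex of finite groups $X$ there are a finite group $H$, a finite $H$-simplicial complex $Y$ and an acyclic map $Y_{hH}\to X$.
\end{proposition}
\begin{proof}
We may assume that the $X_i$ are CW complexes. Let $\Sigma$ be the order complex of the poset. For a simplex $\sigma$ with least vertex $i$, put $X_\sigma=X_i$ and $G_\sigma=G_i$. There are maps $X_\sigma\to X_\tau$ for $\tau\subset\sigma$. The space $X$ is built by attaching the products $\sigma\times X_\sigma$ along $\partial\sigma\times X_\sigma$, in order of dimension.

In the same order, we replace each $\sigma$ by a finite acyclic complex $T_\sigma$, which meets the earlier ones in $T_{\partial\sigma}=\bigcup_{\tau\subsetneq\sigma}T_\tau$. We build a space $Z$ by attaching $T_\sigma\times X_\sigma$ along $T_{\partial\sigma}\times X_\sigma$, using the maps $T_\tau\times X_\sigma\to T_\tau\times X_\tau$. At every stage we also carry a covering $\xi$ of the part of $Z$ constructed so far. It has constant finite degree, divisible by all the $|G_i|$, and over each $\{t\}\times X_\tau$ it corresponds to a free $G_\tau$-set.

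To add $\sigma$, pull $\xi$ back to $T_{\partial\sigma}\times X_\sigma$. By $\pi_1$-injectivity, $G_\sigma$ acts freely on its fibres. A covering of a product $K\times X_\sigma$ with this property is the same thing as a bundle of free $G_\sigma$-sets over $K$. So the pullback is classified by a map $T_{\partial\sigma}\to B(G_\sigma\wr S_m)$. Replace $\xi$ by $k$ disjoint copies of itself, with $k$ as in Lemma~\ref{lem:wreath}. That lemma provides $T_\sigma$, together with an extension of the covering over $T_\sigma\times X_\sigma$. This completes the construction of $Z$ and $\xi$.

Choose compatible maps $T_\sigma\to\sigma$, which is possible because simplices are contractible. They induce a map $Z\to X$. By induction each $(T_\sigma,T_{\partial\sigma})\to(\sigma,\partial\sigma)$ is an integral homology isomorphism. A local system on $\sigma\times X_\sigma$ is pulled back from $X_\sigma$. The K\"unneth formula and the Five Lemma now show that $Z\to X$ is a homology isomorphism for every local system on $X$, so it is acyclic.

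Let $H$ be the symmetric group on the fibre of $\xi$, and let $\widetilde Z\to Z$ be the associated principal $H$-bundle. Over each $\{t\}\times X_\sigma$ its components are universal covers of $X_\sigma$, hence contractible. As $t$ varies, the sets of these components form a finite covering $Y_\sigma\to T_\sigma$ with an action of $H$. The pullback of $\widetilde Z$ to $T_\sigma\times X_\sigma$ is then a bundle over $Y_\sigma$ with contractible fibres.

The attaching maps of $\widetilde Z$ take components into components, so they induce equivariant attaching maps for the $Y_\sigma$. Let $Y$ be the resulting $H$-space. By the gluing lemma, the $H$-map $\widetilde Z\to Y$ is a homotopy equivalence of underlying spaces. Hence $Z\simeq\widetilde Z_{hH}\simeq Y_{hH}$. Finally, $Y$ is built from finitely many $H$-cells, so it has the $H$-homotopy type of a finite $H$-simplicial complex.
\end{proof}

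Combining this with Corollary~\ref{cor:finite} gives:

\begin{theorem}\label{thm:orbi}
Every finite complex of finite groups $X$ receives an acyclic map $B\Gamma\to X$, where $\Gamma$ is good, residually finite, and has a finite index subgroup with a finite classifying space. Hence $X$ is realized by a finitely generated profinite group of finite virtual cohomological dimension.\hfill$\square$
\end{theorem}

The cohomology of a saturated fusion system on a finite $p$-group $S$ is the subring of stable elements in $H^*(S;\F_p)$. The next corollary includes the exotic systems, which are not the Sylow fusion system of any finite group.

\begin{corollary}
The cohomology of every saturated fusion system is the mod $p$ cohomology ring of a finitely generated profinite group.
\end{corollary}
\begin{proof}
A saturated fusion system has a centric linking system $\mathcal L$ \cite{Chermak}, and $H^*(|\mathcal L|;\F_p)$ is the ring of stable elements \cite{BLO}. Libman's normaliser decomposition \cite{Libman} expresses $|\mathcal L|$ as a homotopy colimit over the finite poset of conjugacy classes of chains of centric subgroups. Its terms are the classifying spaces of the finite automorphism groups of these chains in $\mathcal L$. Its maps are induced by restriction to subchains, which is injective. So $|\mathcal L|$ is a finite complex of finite groups.
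\end{proof}

\section{For Lie group actions, circles are the only obstruction}\label{sec:Lie}

It remains to see that some hypothesis is needed. The obstruction comes from two theorems on a finite group $Q$. By the Evens--Venkov theorem \cite{Evens}, the mod $p$ cohomology of a subgroup is a finitely generated module over $H^*(Q;\F_p)$. By Quillen's theorem \cite{Quillen}, a mod $p$ class which vanishes on all elementary abelian $p$-subgroups is nilpotent. Their use for profinite groups goes back to \cite{Quillen}; see also \cite{MS}.

\begin{proposition}\label{prop:exponent}
Let $G$ be a profinite group such that the algebra $H^*(G;\F_p)$ is finitely generated. There is an integer $e\geq1$ with the following property: for every $n$ and every homogeneous class $y\in H^*(G;\Z/p^n)$ of positive degree, $e\,y^m=0$ for all large $m$.
\end{proposition}
\begin{proof}
Choose an open normal subgroup $U$ such that a set of generators is inflated from $G/U$. Suppose that $g\in U$ has order $p$. Then restriction from $G$ to $\langle g\rangle$ is zero on mod $p$ cohomology in positive degrees. But $\langle g\rangle$ embeds in a finite quotient of $G$, and this contradicts the Evens--Venkov theorem. So $U$ has no elements of order $p$.

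The class $y|_U$ is inflated from a finite quotient $U/N$. For open normal subgroups $N'\subset N$ of $U$, the compact sets $\{g\in U\setminus N\mid g^p\in N'\}$ have empty intersection, so one of them is empty. For this $N'$, every elementary abelian $p$-subgroup of $U/N'$ maps trivially to $U/N$. By Quillen's theorem, the mod $p$ reduction of $y|_U$ is nilpotent.

Some power $z$ of $y|_U$ therefore comes from $H^*(U;p\Z/p^n\Z)$, and then $z^n=0$. Thus $y|_U$ is nilpotent, and the transfer shows that we may take $e=[G:U]$.
\end{proof}

\begin{theorem}\label{thm:Lie}
Let a compact Lie group $L$ act smoothly on a compact manifold $V$, with $V/L$ connected, and put $X=V_{hL}$. The following are equivalent.
\begin{enumerate}
\item All isotropy groups are finite.
\item $X$ is realized by a profinite group.
\item There are a prime $p$ and a profinite group $G$ such that the graded rings $H^*(G;\Z/p^n)$ and $H^*(X;\Z/p^n)$ are isomorphic for every $n$.
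\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). By Illman's theorem \cite{Illman}, $V/L$ has a finite triangulation in which the preimage of each simplex $\tau$ is an equivariant simplex. In particular, this preimage is a quotient of $\tau\times L/G_\tau$, where $G_\tau$ is an isotropy group and identifications are made only over $\partial\tau$.

Let $V_\sigma$ be the preimage of the open star of $\sigma$. Treat the simplices $\tau\supsetneq\sigma$ in decreasing order of dimension, and push the part of the star lying in $\tau$ onto the part lying in $\partial\tau$. These deformations lift to $V$, so $V_\sigma$ is $L$-homotopy equivalent to $L/G_\sigma$. Hence $X$ is the homotopy colimit of its open subsets $(V_\sigma)_{hL}\simeq BG_\sigma$. The inclusions between them correspond to $L$-maps of orbits, so they are $\pi_1$-injective. Theorem~\ref{thm:orbi} gives (2). It is clear that (2) implies (3).

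Assume (3), and suppose that some isotropy group contains a circle $T$. Then $BT\to BL$ factors through $X$. A faithful unitary representation of $L$ has a weight on $T$ which is prime to $p$. So one of its Chern classes, of positive degree $2j$, restricts to $c\,x^j$ in $H^*(BT;\Z)=\Z[x]$, with $c$ prime to $p$. Let $y$ be the image of this class in $H^*(X;\Z/p^n)$. Every power of $y$ has additive order $p^n$.

On the other hand, $H^*(X;\F_p)$ is a finitely generated algebra by Quillen's finiteness theorem \cite{Quillen}. Proposition~\ref{prop:exponent} therefore applies to $G$, and it gives a contradiction as soon as $p^n>e$. So (1) holds.
\end{proof}

Taking $V$ to be a point, we find that the classifying space of a compact Lie group is realized only when the group is finite.

\begin{remark}
Outside this class of spaces there are further obstructions: $K(\Z/p,n)$ is not realized for $n\geq2$. Indeed, put $A=(\Z/p)^n$. For a finite group $Q$, Lannes \cite{Lannes} showed that conjugacy classes of homomorphisms $A\to Q$ correspond bijectively to maps of unstable algebras $H^*(Q;\F_p)\to H^*(A;\F_p)$. By compactness, every such map from the cohomology of a profinite group $G$ is induced by a homomorphism $A\to G$.

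If $G$ realized $K(\Z/p,n)$, then the product of the $n$ coordinate classes in $H^1(A;\F_p)$ would give a non-trivial homomorphism $A\to G$. Its restriction to each coordinate axis would be zero on cohomology in positive degrees. By the Evens--Venkov theorem it would be trivial on each axis, which is absurd.
\end{remark}

We collect the results in one statement.

\begin{theorem}
The Kan--Thurston Theorem holds with profinite groups for all connected profinite spaces of finite cohomological dimension and for all finite complexes of finite groups. It holds for the connected Borel construction of a smooth compact Lie group action on a compact manifold if and only if the isotropy groups are finite.\hfill$\square$
\end{theorem}

\end{document}
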